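\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathabx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\newtheorem{letterlemma}[lettertheorem]{Lemma}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\Dd}{\widecheck{\mathcal{D}}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\om}{\omega}
\newcommand{\hf}{h^\omega_{\overline{f}}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Small Hankel operators and arbitrary radial weights]{Small Hankel operators on Bergman spaces induced by arbitrary radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every radial weight $\om$ on the unit disc, the small Hankel operator induced by an integrable symbol is shown to be bounded on $A^2_\om$ if and only if it has a bounded symbol, and if and only if it is bounded on the normalized reproducing kernels. The same conditions characterize its boundedness from $A^p_\om$ to the conjugate of $P_\om(L^p_\om)$ for $1<p<\infty$. For $p\ne2$, this target can be replaced by $\overline{A^p_\om}$ precisely when $\om$ is upper doubling. The weak factorization $A^s_\om=A^p_\om\odot A^q_\om$, where $\frac1s=\frac1p+\frac1q\le1$, is obtained for all radial weights.
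\end{abstract}

\maketitle

\section{Introduction and main results}

A radial weight on the unit disc $\D$ is an integrable function $\om\ge0$ that depends only on $|z|$ and satisfies $\widehat\om(r)=\int_r^1\om(t)\,dt>0$ for all $0\le r<1$. For $0<p<\infty$ we write $L^p_\om=L^p(\D,\om\,dA)$, where $dA$ is the normalized area measure. The analytic functions in $L^p_\om$ form the Bergman space $A^p_\om$, in which the set $\PP$ of analytic polynomials is dense. Let $B^\om_z$ be the reproducing kernels of $A^2_\om$. They are bounded functions, so each $f\in L^1_\om$ has a Bergman projection and induces a small Hankel operator:
$$
P_\om(f)(z)=\int_\D f\,\overline{B^\om_z}\,\om\,dA,\qquad
\hf(g)=\overline{P_\om(f\overline g)},\quad g\in H^\infty.
$$
Boundedness of $\hf$ on $A^p_\om$ refers to the corresponding norm inequality for $g\in H^\infty$.

The existing theory of these operators for general radial weights relies on doubling. One writes $\om\in\DD$ if $\widehat\om(r)\lesssim\widehat\om(\frac{1+r}2)$, and $\om\in\Dd$ if $\widehat\om(r)\ge C\widehat\om(1-\frac{1-r}K)$ for some $C,K>1$. Further, $\DDD=\DD\cap\Dd$. In terms of the transform
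$$
V_{\om,\nu}(f)(z)=\nu(z)\int_\D f\,\overline{B^{\om\nu}_z}\,\om\,dA,
$$
Pel\'aez and R\"atty\"a \cite[Theorem~1]{PRHankel} proved the following result.

\begin{lettertheorem}\label{thA}
Let $1<p<\infty$, $\om\in\DDD$ and $f\log\frac{e}{1-|z|}\in L^1_\om$. If $\nu(z)=(1-|z|)^n$ with $n\ge n_0(\om)$, then $\|\hf\|_{A^p_\om\to\overline{A^p_\om}}\asymp\|V_{\om,\nu}(f)\|_{L^\infty}$.
\end{lettertheorem}

Eskandari and Per\"al\"a \cite{EP} went on to describe the bounded Hankel forms and operators induced by measures for all $\om\in\DD$. Their proof combines duality with the Horowitz-type factorization of Korhonen and R\"atty\"a \cite{KR}, which requires $\om\in\DD$. Two-weight results in the class $\DDD$ are given in \cite{DRWW}. None of these results applies, for instance, to $\om(z)=\exp(-1/(1-|z|))$.

The purpose of this paper is to remove every hypothesis on the weight. For $1<p\le\infty$, let $X^p_\om=P_\om(L^p_\om)$, where $L^\infty_\om=L^\infty$, with the norm
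$$
\|F\|_{X^p_\om}=\inf\{\|v\|_{L^p_\om}:P_\om(v)=F\}.
$$
For $p<\infty$ this is the dual of $A^{p'}_\om$ under the $A^2_\om$-pairing, and it contains $A^p_\om$ contractively. It coincides with $A^p_\om$ whenever $P_\om$ is bounded on $L^p_\om$. This is so if $p=2$, or if $\om\in\DD$ \cite[Theorem~7]{PRAdv}, and Li and Wang \cite{LW} recently proved that there are no other cases. Our main result is the following.

\begin{theorem}\label{th1}
Let $\om$ be a radial weight, $1<p<\infty$ and $f\in L^1_\om$. Then the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $\hf:A^2_\om\to\overline{A^2_\om}$ is bounded;
\item[\rm(ii)] $\hf:A^p_\om\to\overline{X^p_\om}$ is bounded;
\item[\rm(iii)] $\hf=h^\om_{\overline{f_0}}$ for some $f_0\in L^\infty$, or equivalently $P_\om(f)\in X^\infty_\om$;
\item[\rm(iv)] $K_\om(f)=\displaystyle\sup_{z\in\D}\frac{\|\hf(B^\om_z)\|_{L^2_\om}}{\|B^\om_z\|_{A^2_\om}}<\infty$.
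\end{itemize}
Moreover,
$$
\|\hf\|_{A^2_\om\to\overline{A^2_\om}}\asymp\|\hf\|_{A^p_\om\to\overline{X^p_\om}}\asymp\|P_\om(f)\|_{X^\infty_\om}\asymp K_\om(f).
$$
\end{theorem}

Thus the Hardy space theorems of Nehari \cite{Nehari} and Bonsall \cite{Bonsall} hold in every radially weighted Bergman space. Theorem~\ref{th1} differs from Theorem~\ref{thA} in the target space and in the criterion. The next result shows that both changes are necessary.

\begin{theorem}\label{th2}
Let $\om$ be a radial weight.
\begin{itemize}
\item[\rm(a)] Let $1<p<\infty$ and $p\ne2$. If $f\in L^1_\om$ and $\hf:A^p_\om\to\overline{A^p_\om}$ is bounded, then the conditions of Theorem~\ref{th1} hold. The converse is true for all $f\in L^1_\om$ if and only if $\om\in\DD$.
\item[\rm(b)] Let $\gamma>0$ and $\nu(z)=(1-|z|)^\gamma$. If $f\in L^1_\om$ and $V_{\om,\nu}(f)\in L^\infty$, then the conditions of Theorem~\ref{th1} hold. The converse is true for all $f\in L^1_\om$ if and only if $\om\in\DDD$.
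\end{itemize}
\end{theorem}

The new content of Theorem~\ref{th2} is the passage beyond the doubling classes; for $\om\in\DD$ in (a) and $\om\in\DDD$ in (b), compare \cite{EP,PRHankel}. The necessity of $\DD$ in (a) uses a moment argument from \cite{LW}.

The equivalence of (i)--(iii) is a special case of a result on Hankel forms valid for all exponents. As usual, $A^p_\om\odot A^q_\om$ is the space of sums $\sum_jg_jh_j$ with $\sum_j\|g_j\|_{A^p_\om}\|h_j\|_{A^q_\om}<\infty$, normed by the infimum of these quantities.

\begin{theorem}\label{th3}
Let $\om$ be a radial weight, $0<p,q<\infty$ and $\frac1s=\frac1p+\frac1q$. Then all linear functionals $\Lambda$ on $\PP$ satisfy
\begin{equation}\label{eq:forms}
\sup_{g,h\in\PP\setminus\{0\}}\frac{|\Lambda(gh)|}{\|g\|_{A^p_\om}\|h\|_{A^q_\om}}
\asymp\sup_{F\in\PP\setminus\{0\}}\frac{|\Lambda(F)|}{\|F\|_{A^s_\om}}.
\end{equation}
If $s\ge1$, then $A^s_\om=A^p_\om\odot A^q_\om$ with equivalent norms.
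\end{theorem}

For $\om\in\DD$ this follows from \cite{KR}, and it is the step on which \cite[Theorem~1]{EP} rests. Two questions are not settled here. We do not know whether a single product suffices in Theorem~\ref{th3} for all radial weights. Also, when $p\ne2$ and $\om\notin\DD$, boundedness into the smaller space $\overline{A^p_\om}$ is strictly stronger than (i)--(iv) by Theorem~\ref{th2}, and we do not characterize it.

The proofs use only the log-convexity of the moments of $\om$. We approximate their logarithm by a polygon of tangent lines, a device that goes back to Erd\H os and K\H ov\'ari \cite{EK}; see also \cite{AD}. Each side of the polygon gives a circle and an interval of frequencies on which the Bergman norm is a Hardy norm. A block decomposition of $A^1_\om$ for arbitrary radial weights is due to Harutyunyan and Lusky \cite{HL}; see also \cite[Theorem~2.1]{BLT}. We prove the version we need, which covers all exponents and keeps each block in an interval where the moments are comparable to one geometric progression. Within a block we work from its two ends separately, following Rochberg's idea for the Paley--Wiener space \cite{Rochberg}.

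Section~\ref{s2} contains the decomposition. Theorems~\ref{th3} and~\ref{th1} are proved in Section~\ref{s3}, and Theorem~\ref{th2} in Section~\ref{s4}.

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the weight, the exponents and fixed auxiliary parameters, and $a\asymp b$ if $a\lesssim b\lesssim a$. The $L^p$-mean of $F$ on $|z|=r$ is $M_p(r,F)$, and $\|F\|_p=M_p(1,F)$. The spectrum $\sigma(F)$ of $F=\sum_k\widehat F(k)z^k$ is the set of $k$ with $\widehat F(k)\ne0$.

\section{Decomposition norm estimates for radial weights}\label{s2}

Fix a radial weight $\om$ and set
$$
d\mu(r)=2r\om(r)\,dr,\qquad m(x)=\int_0^1r^x\,d\mu(r),\qquad\phi(x)=\log m(x),\quad x\ge0.
$$
Then
$$
\|F\|_{A^p_\om}^p=\int_0^1M_p^p(r,F)\,d\mu(r),\qquad
B^\om_z(\zeta)=\sum_{k=0}^\infty\frac{(\overline z\zeta)^k}{m(2k)}.
$$
The function $\phi$ is $C^1$ on $[0,\infty)$, strictly convex, and decreases to $-\infty$. Since $m(x)\ge r^x\mu([r,1))$ for each $r<1$, we have $\phi'(x)\to0$ as $x\to\infty$. Also $m(x+1)\asymp m(x)$, because $\phi'$ is bounded.

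By Hardy's convexity theorem \cite[Theorem~1.5]{Duren}, $\log M_p(r,F)$ is a non-decreasing convex function of $\log r$ for each $p>0$. Monotonicity, applied to a polynomial and to its reversal, gives
\begin{equation}\label{eq:growth}
M_p(R,F)\le\max_{k\in\sigma(F)}(R/r)^k\,M_p(r,F),\quad F\in\PP\setminus\{0\},\quad r,R>0.
\end{equation}

We construct points $0=N_0=y_0<N_1<y_1<N_2<\cdots$ such that the tangent lines $\ell_n$ of $\phi$ at $y_n$ satisfy
\begin{equation}\label{eq:corner}
\ell_{n-1}(N_n)=\ell_n(N_n)=\phi(N_n)-1,\quad n\ge1.
\end{equation}
Given $y_{n-1}$, the function $\phi-\ell_{n-1}$ increases from $0$ to $\infty$ on $[y_{n-1},\infty)$, and this determines $N_n$. The value at $N_n$ of the tangent at $y\ge N_n$ is continuous in $y$ and equals $\phi(N_n)$ for $y=N_n$. It is at most $\phi(x)+|\phi'(y)|(x-N_n)$ for every $x>N_n$, so it tends to $-\infty$ as $y\to\infty$. Hence $y_n$ exists.

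Define $d_n>0$ and $0<r_0<r_1<\cdots<1$ by $e^{\ell_n(x)}=d_nr_n^x$. For $n\ge1$ put $\lambda_n=\log(r_n/r_{n-1})$ and $\tau_n=1/\lambda_n$, and let $\tau_0=y_{-1}=0$. Finally, set
$$
I_n=[N_n-\tau_n,\,N_{n+1}+\tau_{n+1}],\qquad
J_n=\left[N_n-\tfrac{\tau_n}2,\,N_{n+1}+\tfrac{\tau_{n+1}}2\right],\quad n\ge0.
$$

\begin{lemma}\label{le:polygon}
The following statements hold:
\begin{itemize}
\item[\rm(i)] $y_{n-1}\le N_n-\tau_n$ and $N_n+\tau_n\le y_n$, so that $I_n\subset[y_{n-1},y_{n+1}]$;
\item[\rm(ii)] $d_nr_n^x\le m(x)$ for all $x\ge0$, and $m(x)\le e^2d_nr_n^x$ for $x\in I_n$;
\item[\rm(iii)] $d_jr_j^x\le e^{1-|j-n|}m(x)$ for all $j\ge0$ and $x\in[y_{n-1},y_{n+1}]$;
\item[\rm(iv)] $\tau_n\to\infty$, $N_n\to\infty$ and $r_n\to1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n\ge1$. By \eqref{eq:corner}, $\ell_n(x)-\ell_{n-1}(x)=\lambda_n(x-N_n)$. Since $\phi-\ell_n$ decreases on $[0,y_n]$ and equals $1$ at $N_n$, we have
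$$
\lambda_n(N_n-y_{n-1})=\phi(y_{n-1})-\ell_n(y_{n-1})\ge1.
$$
In the same way $\lambda_n(y_n-N_n)=\phi(y_n)-\ell_{n-1}(y_n)\ge1$. This proves (i), which is trivial for $n=0$.

Convexity gives $\ell_n\le\phi$ everywhere and $\phi\le\ell_n+1$ on $[N_n,N_{n+1}]$. On $[N_n-\tau_n,N_n]$ we get $\phi\le\ell_{n-1}+1\le\ell_n+2$, and the other end of $I_n$ is treated likewise. Thus (ii) holds.

If $x\in[y_{n-1},y_{n+1}]$, then (i) gives $\ell_i(x)\le\ell_{i-1}(x)-1$ for $i\ge n+2$, and $\ell_{i-1}(x)\le\ell_i(x)-1$ for $1\le i\le n-1$. Together with $\ell_i\le\phi$ this yields (iii).

Finally, $\sum_n\lambda_n\le\log(1/r_0)$, so $\tau_n\to\infty$. Hence $N_n\to\infty$ by (i), and $r_n=e^{\phi'(y_n)}\to1$.
\end{proof}

The circles $|z|=r_n$ determine all the Bergman norms.

\begin{lemma}\label{le:sampling}
Let $0<p<\infty$. Then $\|F\|_{A^p_\om}^p\asymp\sum_{n=0}^\infty d_nM_p^p(r_n,F)$ for all $F$ analytic in $\D$.
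\end{lemma}

\begin{proof}
Let $F\not\equiv0$ and $M(r)=M_p^p(r,F)$. On $[r_{n-1},r_n]$ the function $r^{-N_n}M(r)$ attains its maximum at an endpoint. Therefore \eqref{eq:corner} gives
$$
\int_{r_{n-1}}^{r_n}M\,d\mu\le m(N_n)\max_{j\in\{n-1,n\}}r_j^{-N_n}M(r_j)=e\max_{j\in\{n-1,n\}}d_jM(r_j).
$$
Since also $\int_0^{r_0}M\,d\mu\le m(0)M(r_0)=d_0M(r_0)$, the upper estimate follows.

For the lower estimate, let $E_n=[r_{n-3},r_{n+3}]$, where $r_j=0$ for $j<0$, and consider the convex function $G(x)=\int_{E_n}(r/r_n)^x\,d\mu(r)$. For $x\in[y_{n-1},y_{n+1}]$, Lemma~\ref{le:polygon}(iii) yields
$$
\int_{r_{n+3}}^1r^x\,d\mu(r)\le r_{n+3}^{x-y_{n+3}}m(y_{n+3})=d_{n+3}r_{n+3}^x\le e^{-2}m(x).
$$
The integral over $[0,r_{n-3}]$ obeys the same bound. Hence
$$
G(x)\ge\tfrac12m(x)r_n^{-x}\ge\tfrac12d_n,\quad x\in[y_{n-1},y_{n+1}].
$$
We have $\phi-\ell_n\ge1$ at $y_{n+1}$, and also at $y_{n-1}$ if $n\ge1$. At these points $G\ge ed_n/2>d_n\ge G(y_n)$. By convexity, $G(x)\ge d_n/2$ for all $x\ge0$.

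A supporting line of $\log M$ as a function of $\log r$ provides $x\ge0$ such that $M(r)\ge M(r_n)(r/r_n)^x$ for $0<r<1$. Consequently $d_nM(r_n)\le2\int_{E_n}M\,d\mu$. The intervals $E_n$ have bounded overlap, so summing over $n$ finishes the proof.
\end{proof}

We next record a multiplier estimate that is valid also for exponents below one.

\begin{lemma}\label{le:mult}
Let $0<s<\infty$ and let $\Psi$ be a Schwartz function on $\RR$. Let $\lambda,\rho>0$ and $\kappa\in\RR$, and let $F$ be analytic in a neighbourhood of $\{|z|\le\rho e^{\lambda/2}\}$. Then $F^\Psi(z)=\sum_k\Psi(\lambda(k-\kappa))\widehat F(k)z^k$ satisfies
$$
\rho^{-\kappa}M_s(\rho,F^\Psi)\le C(\Psi,s)\max_{r=\rho e^{\pm\lambda/2}}r^{-\kappa}M_s(r,F).
$$
\end{lemma}

\begin{proof}
Write $\Psi(u)=\int_\RR\psi(y)e^{iuy}\,dy$ and $\Phi(\zeta)=e^{-\lambda\kappa\zeta}F(\rho e^{\lambda\zeta})$. Then
$$
|F^\Psi(\rho e^{i\lambda t})|\le\int_\RR|\psi(y)||\Phi(i(t+y))|\,dy
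\le\sum_{j\in\mathbb Z}c_j\sup_{|y-j|\le1/2}|\Phi(i(t+y))|,
$$
where $c_j=\int_{j-1/2}^{j+1/2}|\psi|$ decreases rapidly. We use subadditivity if $s\le1$ and H\"older's inequality if $s>1$, and then the subharmonicity of $|\Phi|^s$, to obtain
$$
|F^\Psi(\rho e^{i\lambda t})|^s\le C\sum_jc_j^{\min\{s,1\}}\int_{-1/2}^{1/2}\int_{j-1}^{j+1}|\Phi(x+i(t+y))|^s\,dy\,dx.
$$
Averaging over $0\le t\le2\pi/\lambda$ gives $M_s(\rho,F^\Psi)\le C\max_{|x|\le1/2}e^{-\lambda\kappa x}M_s(\rho e^{\lambda x},F)$. By Hardy's theorem, this maximum is attained at $x=\pm1/2$.
\end{proof}

Two consequences will be used. Fix a smooth even function $\eta$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$, and write $\eta(u)=\int_\RR\psi(y)e^{iuy}\,dy$. For $t>0$ set
\begin{equation}\label{eq:S}
S_tF(z)=\sum_k\eta(k/t)\widehat F(k)z^k=\int_\RR\psi(y)F(e^{iy/t}z)\,dy.
\end{equation}
Lemma~\ref{le:mult} with $\Psi(u)=\eta(u)e^u$, $\lambda=1/t$, $\rho=e^{-\lambda}$ and $\kappa=0$ shows that
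\begin{equation}\label{eq:Sbound}
\|S_tF\|_s\lesssim\|F\|_{H^s},\quad t>0.
\end{equation}
The second consequence is a splitting into pieces with short spectra.

\begin{lemma}\label{le:split}
Let $0<s<\infty$, $0<\delta<1$ and $L>0$. If $F\in\PP$ and $\operatorname{diam}\sigma(F)\le L$, then $F$ is a sum of at most $C(\delta)$ polynomials $F^i$ such that
$$
\sigma(F^i)\subset\sigma(F),\qquad\operatorname{diam}\sigma(F^i)\le\delta L,\qquad M_s(r,F^i)\le C(\delta,s)M_s(r,F),\quad r>0.
$$
\end{lemma}

\begin{proof}
Choose a smooth $\Psi$ supported in $(-1,1)$ with $\sum_{i\in\mathbb Z}\Psi(u-i)=1$. Let $F^i=F^\Psi$ with $\lambda=2/(\delta L)$ and $\kappa=i/\lambda$. At most $2/\delta+3$ of these are non-zero, and for each such one $\lambda|k-\kappa|\le2/\delta+1$ on $\sigma(F)$. The estimate follows from Lemma~\ref{le:mult} and \eqref{eq:growth}.
\end{proof}

We can now prove the decomposition.

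\begin{proposition}\label{pr:blocks}
Let $0<s<\infty$.
\begin{itemize}
\item[\rm(i)] Each $F\in\PP$ is a finite sum $\sum_nF_n$, where $\sigma(F_n)\subset s^{-1}J_n$ and
$$
\sum_nd_nM_s^s(r_n,F_n)\lesssim\|F\|_{A^s_\om}^s.
$$
\item[\rm(ii)] If $g_n$ are finitely many polynomials and $\sigma(g_n)$ lies within distance $1$ of $s^{-1}I_n$, then
$$
\Big\|\sum_ng_n\Big\|_{A^s_\om}^s\lesssim\sum_nd_nM_s^s(r_n,g_n).
$$
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,-\frac12]$ and $\chi=1$ on $[\frac12,\infty)$. Put $U_0F=F$ and
$$
U_nF(z)=\sum_k\chi(\lambda_n(sk-N_n))\widehat F(k)z^k,\quad n\ge1,
$$
and let $F_n=U_nF-U_{n+1}F$. By Lemma~\ref{le:polygon}, $\sigma(F_n)\subset s^{-1}J_n$ and $F=\sum_nF_n$ is a finite sum.

For $n\ge1$, apply Lemma~\ref{le:mult} with $\rho=\sqrt{r_{n-1}r_n}$, $\lambda=\lambda_n$, $\kappa=N_n/s$ and the Schwartz functions
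$$
\Psi_1(u)=(1-\chi(su))e^{u/2},\qquad\Psi_2(u)=\chi(su)e^{-u/2}.
$$
Comparing coefficients, we see that
$$
r_n^{-\kappa}(F-U_nF)(r_nz)=\rho^{-\kappa}F^{\Psi_1}(\rho z),\qquad
r_{n-1}^{-\kappa}U_nF(r_{n-1}z)=\rho^{-\kappa}F^{\Psi_2}(\rho z).
$$
Write $a_n=d_nM_s^s(r_n,F)$. Since $d_nr_n^{N_n}=d_{n-1}r_{n-1}^{N_n}$, we obtain
$$
d_nM_s^s(r_n,F-U_nF)+d_{n-1}M_s^s(r_{n-1},U_nF)\lesssim a_{n-1}+a_n.
$$
Now $F_n=F-(F-U_nF)-U_{n+1}F$, so $d_nM_s^s(r_n,F_n)\lesssim a_{n-1}+a_n+a_{n+1}$, where $a_{-1}=0$. Lemma~\ref{le:sampling} gives (i).

(ii) By \eqref{eq:growth} and Lemma~\ref{le:polygon}(ii)--(iii),
$$
d_jM_s^s(r_j,g_n)\le r_0^{-s}\max_{x\in I_n}\frac{d_jr_j^x}{r_n^x}\,M_s^s(r_n,g_n)\le r_0^{-s}e^{3-|j-n|}d_nM_s^s(r_n,g_n).
$$
The claim follows from Lemma~\ref{le:sampling}, by subadditivity if $s\le1$ and by the inequalities of Minkowski and Young if $s>1$.
\end{proof}

\section{Proofs of the main results}\label{s3}

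We start with the factorization of a single block. The point is that the spectra of the factors must stay in prescribed intervals.

\begin{lemma}\label{le:factor}
Let $0<p,q<\infty$, $\frac1s=\frac1p+\frac1q$, $\alpha=s/p$ and $\beta=s/q$. Let $J\subset[0,\infty)$ be a compact interval of length $L>0$, let $F\in\PP$ with $\sigma(F)\subset J$, and let $\Lambda$ be a linear functional on $\PP$. Then there are $g,h\in\PP$, with spectra within distance $1$ of $\alpha J$ and $\beta J$ respectively, such that $\Lambda(gh)\ge0$ and
$$
\|g\|_p^p\le\|F\|_s^s,\qquad\|h\|_q^q\le\|F\|_s^s,\qquad|\Lambda(F)|\le C(p,q)\Lambda(gh).
$$
\end{lemma}

\begin{proof}
We may multiply $g$ and $h$ by constants, so it suffices to get the norm estimates up to constants, with $|\Lambda(gh)|$ in place of $\Lambda(gh)$. Let $\delta=\min\{\alpha,\beta\}/8$ and $D=\delta L$. Use Lemma~\ref{le:split} and retain the piece on which $|\Lambda|$ is largest. We may then assume that $F\ne0$ and $\operatorname{diam}\sigma(F)\le D$.

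Suppose first that $c=\min\sigma(F)$ lies in the left half of $J$. Write $F=z^cQ$ with $\deg Q\le D$. The Riesz factorization gives $Q=GH$ with $\|G\|_{H^p}^p=\|H\|_{H^q}^q=\|F\|_s^s$. The polynomials $G_1=S_{4D}G$ and $H_1=S_{4D}H$ have degree at most $4D$, and \eqref{eq:Sbound} controls their norms. The coefficients of $G_1H_1$ and $Q$ agree up to order $2D$, and hence
$$
S_{2D}(G_1H_1)=S_{2D}Q=Q.
$$
Let $c_1=\lfloor\alpha c\rfloor$ and $c_2=c-c_1=\lceil\beta c\rceil$. By \eqref{eq:S},
$$
F=\int_\RR\psi(y)g_yh_y\,dy,\qquad g_y(z)=z^{c_1}G_1(e^{\frac{iy}{2D}}z),\quad h_y(z)=z^{c_2}H_1(e^{\frac{iy}{2D}}z).
$$
Since $4D\le\min\{\alpha,\beta\}L/2$, the spectra of $g_y$ and $h_y$ are as required. Moreover, $|\Lambda(F)|\le\|\psi\|_{L^1}\max_y|\Lambda(g_yh_y)|$, which settles this case.

Otherwise $c=\max\sigma(F)$ lies in the right half of $J$. Write $F(z)=z^cQ(1/z)$ and repeat the argument with
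$$
g_y(z)=z^{c_1}G_1(e^{\frac{iy}{2D}}/z),\qquad h_y(z)=z^{c_2}H_1(e^{\frac{iy}{2D}}/z).
$$
The exponents occurring in $g_y$ are integers in $(\alpha\min J-1,\alpha\max J]$, and those in $h_y$ are integers in $[\beta\min J,\beta\max J+1)$. In particular both are polynomials, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Denote the left-hand side of \eqref{eq:forms} by $A$. It is at most the right-hand side by H\"older's inequality.

Conversely, let $F=\sum_nF_n$ as in Proposition~\ref{pr:blocks}(i). Apply Lemma~\ref{le:factor} to $F_n(r_nz)$, the interval $s^{-1}J_n$ and the functional $R\mapsto\Lambda(R(\cdot/r_n))$. After undoing the dilation, we get $g_n,h_n\in\PP$ with spectra within distance $1$ of $p^{-1}J_n$ and $q^{-1}J_n$, such that $|\Lambda(F_n)|\lesssim\Lambda(g_nh_n)$ and
$$
M_p^p(r_n,g_n)\le M_s^s(r_n,F_n),\qquad M_q^q(r_n,h_n)\le M_s^s(r_n,F_n).
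$$
By Proposition~\ref{pr:blocks}, for every choice of signs $\varepsilon_n$,
$$
\Big\|\sum_n\varepsilon_ng_n\Big\|_{A^p_\om}^p+\Big\|\sum_n\varepsilon_nh_n\Big\|_{A^q_\om}^q\lesssim\|F\|_{A^s_\om}^s.
$$
Taking the expectation over independent random signs, we deduce
$$
|\Lambda(F)|\lesssim\sum_n\Lambda(g_nh_n)
=\mathbb E\,\Lambda\Big(\Big(\sum_n\varepsilon_ng_n\Big)\Big(\sum_n\varepsilon_nh_n\Big)\Big)
\lesssim A\|F\|_{A^s_\om}^{\frac sp+\frac sq}=A\|F\|_{A^s_\om}.
$$
This proves \eqref{eq:forms}.

Let now $s\ge1$, and let $W$ be the convex hull of the products $gh$ of polynomials with $\|g\|_{A^p_\om}\le1$ and $\|h\|_{A^q_\om}\le1$. By \eqref{eq:forms} and the Hahn--Banach theorem, the closure of $W$ in $A^s_\om$ contains a closed ball about $0$ of some radius $c>0$. Successive approximation writes each $F$ in this ball as $\sum_{j\ge0}2^{-j}w_j$ with $w_j\in W$. Hence $A^s_\om\subset A^p_\om\odot A^q_\om$ boundedly. The reverse inclusion is H\"older's inequality.
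\end{proof}

We turn to the reproducing kernels. For $f\in L^1_\om$ and $F\in H^\infty$, put $\Lambda_f(F)=\int_\D F\overline f\om\,dA$. Then
\begin{equation}\label{eq:coef}
P_\om(f)(z)=\sum_{k=0}^\infty\frac{\overline{\Lambda_f(\zeta^k)}}{m(2k)}z^k,\qquad\hf(g)(z)=\Lambda_f(gB^\om_z).
\end{equation}
The Hahn--Banach theorem and $(L^{p'}_\om)^\star=L^p_\om$ therefore give
\begin{equation}\label{eq:dual}
\|P_\om(f\overline g)\|_{X^p_\om}=\sup\big\{|\Lambda_f(gh)|:h\in\PP,\ \|h\|_{A^{p'}_\om}\le1\big\},\quad g\in H^\infty,\quad1<p\le\infty,
\end{equation}
where the left-hand side is infinite if $P_\om(f\overline g)\notin X^p_\om$. In particular,
\begin{equation}\label{eq:test}
|\Lambda_f(B^\om_zh)|\le K_\om(f)\|B^\om_z\|_{A^2_\om}\|h\|_{A^2_\om},\quad z\in\D,\quad h\in\PP.
\end{equation}
The next lemma transfers this estimate to polynomials whose spectrum is near a corner of the polygon.

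\begin{lemma}\label{le:kernel}
Let $f\in L^1_\om$, $n\ge1$, $j\in\{n,n+1\}$ and $t\ge\max\{1,\tau_j\}$. If $g\in\PP$ and each $k\in\sigma(g)$ satisfies $2k\in I_n$ and $|2k-N_j|\le t$, then
$$
|\Lambda_f(gh)|\lesssim K_\om(f)\sqrt{td_n}\,M_1(r_n,g)\|h\|_{A^2_\om},\quad h\in\PP.
$$
\end{lemma}

\begin{proof}
Write $N=N_j$, and choose $r\in(r_{j-1},r_j)$ with $|\log(r/r_n)|=1/(2t)$. Since $\lambda_j\ge1/t$, both $\log(r_j/r)$ and $\log(r/r_{j-1})$ are at least $1/(2t)$. By \eqref{eq:corner} and Lemma~\ref{le:polygon}(ii),
$$
m(x)\ge d_nr_n^N\max\{r_{j-1}^{x-N},r_j^{x-N}\},\quad x\ge0.
$$
Therefore
\begin{equation}\label{eq:kernelnorm}
\|B^\om_r\|_{A^2_\om}^2=\sum_{k=0}^\infty\frac{r^{2k}}{m(2k)}
\le\frac{(r/r_n)^N}{d_n}\sum_{k=0}^\infty e^{-\frac{|2k-N|}{2t}}\lesssim\frac{t\,(r/r_n)^N}{d_n}.
\end{equation}
Let $g\ne0$ and define
$$
G(z)=\int_0^1g(\rho^2z/r)\,d\mu(\rho)=\sum_k\widehat g(k)m(2k)r^{-k}z^k.
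$$
Then
$$
g=\frac1{2\pi}\int_0^{2\pi}G(e^{i\theta})B^\om_{re^{i\theta}}\,d\theta,
$$
so \eqref{eq:test} yields $|\Lambda_f(gh)|\le K_\om(f)\|B^\om_r\|_{A^2_\om}\|G\|_1\|h\|_{A^2_\om}$. If $a$ and $b$ are the extreme points of $\sigma(g)$, then \eqref{eq:growth} and Lemma~\ref{le:polygon}(ii) give
$$
\frac{\|G\|_1}{M_1(r_n,g)}\le\sum_{k\in\{a,b\}}\frac{m(2k)}{(rr_n)^k}
\le e^2d_n\sum_{k\in\{a,b\}}\Big(\frac{r_n}r\Big)^k\lesssim d_n\Big(\frac{r_n}r\Big)^{N/2}.
$$
The last step uses $|2k-N|\le t$. Combining this with \eqref{eq:kernelnorm} proves the lemma.
\end{proof}

An estimate of this form controls a BMO norm on the circle. We will use Fefferman's inequality $|\langle F,b\rangle|\le C\|F\|_1\|b\|_{\mathrm{BMO}}$, valid for $F,b\in\PP$ with $b(0)=0$ \cite[Chapter~VI]{Garnett}. Here $\langle\cdot,\cdot\rangle$ is the inner product of $H^2$.

\begin{lemma}\label{le:bmo}
Let $1\le u\le L$, and let $\Gamma$ be a linear functional on $\PP$ such that
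$$
|\Gamma(gh)|\le A\sqrt t\,\|g\|_1\|h\|_2\quad\text{whenever}\quad u\le t\le L,\quad\deg g\le t,\quad\deg h\le L.
$$
Then $|\Gamma(F)|\le CA\|F\|_1$ for all $F\in\PP$ with $\sigma(F)\subset[u,L/4]$, where $C$ is absolute.
\end{lemma}

\begin{proof}
Let $t$ run through the numbers $u,2u,4u,\dots,T$, where $L/2<T\le L$. Define $b_t\in\PP$ by
$$
\langle R,b_t\rangle=\Gamma(S_TR-S_tR),\quad R\in\PP.
$$
Then $\sigma(b_t)\subset[t/2,T]$, $b_T=0$, and $\Gamma(F)=\langle F,b_u\rangle$ for $F$ as in the statement. So it suffices to show that $\|b_u\|_{\mathrm{BMO}}\lesssim A$. By \eqref{eq:S}, each functional $\langle\cdot,b_t\rangle$ satisfies the hypothesis with $2\|\psi\|_{L^1}A$ in place of $A$.

Fix $t$ and $|\xi|=1$, put $D=\lfloor t/4\rfloor+1$, and let
$$
g(z)=\frac1D\Big(\sum_{k=0}^{D-1}(\overline\xi z)^k\Big)^2.
$$
Then $\deg g\le t/2$, $\|g\|_1=1$, and $|g(\xi e^{i\theta})|\ge t/8$ for $|\theta|\le1/t$. For $b=b_t$, and also for $b=b_{2t}$ if $t<T$, the function $h=b\overline g$ on the circle is an analytic polynomial of degree at most $L$. Moreover $\|h\|_2^2=\langle gh,b\rangle\lesssim A\sqrt t\,\|h\|_2$. Thus
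\begin{equation}\label{eq:local}
\|b\,\overline g\|_2\lesssim A\sqrt t.
\end{equation}
Since $\xi$ is arbitrary, it follows that
\begin{equation}\label{eq:means}
\frac1{|Q|}\int_Q|b_t|^2\lesssim A^2
\end{equation}
for all arcs $Q$ of length $1/t$. By covering, the same holds for all longer arcs.

For $t<T$, the polynomial $(b_t-b_{2t})\overline g$ has degree at most $2t$. By \eqref{eq:local} and the Cauchy--Schwarz inequality, its maximum on the circle is $\lesssim At$. Evaluating at $\xi$ gives $\|b_t-b_{2t}\|_\infty\lesssim A$. Bernstein's inequality and summation of a geometric series now yield
\begin{equation}\label{eq:lip}
\|(b_u-b_t)'\|_\infty\lesssim At,\quad t=u,2u,\dots,T.
\end{equation}

Given an arc $Q$, let $t$ be the smallest of our numbers with $t|Q|\ge1$, or $t=T$ if there is none. The mean of $|b_t|$ over $Q$ is $\lesssim A$, by \eqref{eq:means} or because $b_T=0$. Either $t=u$ or $t|Q|\le2$, so the oscillation of $b_u-b_t$ on $Q$ is $\lesssim A$ by \eqref{eq:lip}. Hence $\|b_u\|_{\mathrm{BMO}}\lesssim A$.
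\end{proof}

\begin{proposition}\label{pr:RKT}
Let $f\in L^1_\om$. Then $|\Lambda_f(F)|\lesssim K_\om(f)\|F\|_{A^1_\om}$ for all $F\in\PP$.
\end{proposition}

\begin{proof}
Write $K=K_\om(f)$ and assume that it is finite. By Proposition~\ref{pr:blocks}(i) with $s=1$, it suffices to prove
\begin{equation}\label{eq:goal}
|\Lambda_f(F)|\lesssim Kd_nM_1(r_n,F),\quad\sigma(F)\subset J_n,
\end{equation}
uniformly in $n$. Since $B^\om_0$ is constant, \eqref{eq:test} gives $|\Lambda_f(z^k)|\lesssim K$. This implies \eqref{eq:goal} for any fixed finite set of indices. We may therefore assume that $n\ge1$ and $\tau_n,\tau_{n+1}\ge200$.

Write $I_n=[a,b]$ and $L=b-a$. Lemma~\ref{le:polygon}(i) gives $L\ge2(\tau_n+\tau_{n+1})$. By Lemma~\ref{le:split} we may assume that $F\ne0$ and $\operatorname{diam}\sigma(F)\le L/100$.

Suppose first that $c=\min\sigma(F)\le(a+b)/2$, and put $v=\min\{c-a,L/100\}$. Since $\tau_n/2\le c-a\le L/2$, we have
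$$
v\ge\tfrac1{50}\max\{\tau_n,c-a\}\ge4.
$$
Choose an integer $l$ such that $u=c-2l\in[v/2,v]$. Then $a\le2l\le c$. Define
$$
\Gamma(R)=\Lambda_f\big(z^{2l}R(z/r_n)\big),\quad R\in\PP.
$$
Let $u\le t\le L/8$, $\deg g\le t$ and $\deg h\le L/8$. Set $\widetilde g(z)=z^lg(z/r_n)$ and $\widetilde h(z)=z^lh(z/r_n)$. Each $k$ in the spectrum of $\widetilde g$ or $\widetilde h$ satisfies $a\le2k\le c+L/4\le b$. Hence Lemma~\ref{le:polygon}(ii) gives $\|\widetilde h\|_{A^2_\om}\le e\sqrt{d_n}\,r_n^l\|h\|_2$. For $k\in\sigma(\widetilde g)$ we also have
$$
|2k-N_n|\le\tau_n+(c-a)+2t\le202t.
$$
Since $202t\ge\tau_n$, Lemma~\ref{le:kernel} applies and shows that
$$
|\Gamma(gh)|=|\Lambda_f(\widetilde g\,\widetilde h)|\lesssim Kd_nr_n^{2l}\sqrt t\,\|g\|_1\|h\|_2.
$$
The polynomial $R(z)=(r_nz)^{-2l}F(r_nz)$ has spectrum in $[u,u+L/100]\subset[u,L/32]$. So Lemma~\ref{le:bmo}, with $L/8$ in place of $L$, yields
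$$
|\Lambda_f(F)|=|\Gamma(R)|\lesssim Kd_nr_n^{2l}\|R\|_1=Kd_nM_1(r_n,F).
$$

Otherwise $c=\max\sigma(F)\ge(a+b)/2$, and we reflect the argument. Put $v=\min\{b-c,L/100\}$ and choose $l$ with $u=2l-c\in[v/2,v]$. Define $\Gamma(R)=\Lambda_f(z^{2l}R(r_n/z))$ for $\deg R\le2l$, and let $\Gamma$ vanish on higher monomials. Use $\widetilde g(z)=z^lg(r_n/z)$ and $\widetilde h(z)=z^lh(r_n/z)$, which are polynomials because $l\ge L/4$. The preceding estimates then hold with $N_{n+1}$, $\tau_{n+1}$ and $b-c$ in place of $N_n$, $\tau_n$ and $c-a$. Applying Lemma~\ref{le:bmo} to $R(z)=(z/r_n)^{2l}F(r_n/z)$ gives \eqref{eq:goal} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
By \eqref{eq:coef}, $P_\om(f)=P_\om(f_0)$ if and only if $\Lambda_f=\Lambda_{f_0}$ on $\PP$. By Fej\'er means and dominated convergence, the functionals then agree on $H^\infty$. This in turn is equivalent to $\hf=h^\om_{\overline{f_0}}$, so the two formulations of (iii) agree.

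If (iii) holds, then $\|P_\om(f\overline g)\|_{X^p_\om}=\|P_\om(f_0\overline g)\|_{X^p_\om}\le\|f_0\|_{L^\infty}\|g\|_{A^p_\om}$ for $g\in H^\infty$. Hence
$$
\|\hf\|_{A^p_\om\to\overline{X^p_\om}}\le\|P_\om(f)\|_{X^\infty_\om}.
$$
By \eqref{eq:dual} with $g=1$, the right-hand side is the norm of $\Lambda_f$ on $(\PP,\|\cdot\|_{A^1_\om})$. By \eqref{eq:dual} again, the left-hand side dominates the norm of the form $\Lambda_f(gh)$ on $A^p_\om\times A^{p'}_\om$. Theorem~\ref{th3} with $q=p'$ therefore gives the reverse estimate up to a constant. Thus (ii) and (iii) are equivalent, and (i) is the case $p=2$ of (ii).

Finally, Proposition~\ref{pr:RKT} and the definition of $K_\om(f)$ give
$$
\|P_\om(f)\|_{X^\infty_\om}\lesssim K_\om(f)\le\|\hf\|_{A^2_\om\to\overline{A^2_\om}},
$$
which completes the proof.
\end{proof}

\section{Necessity of the doubling conditions}\label{s4}

In this section we prove Theorem~\ref{th2}. Write $\om_x=\int_0^1r^x\om(r)\,dr$, so that $m(x)=2\om_{x+1}$. We need the following known facts. They are, in order, \cite[Lemma~2.1]{Pel}, \cite[Proof of Theorem~3]{PRAdv}, \cite[Lemma~3]{PRHankel} and \cite[Theorem~1]{PRJMPA}.

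\begin{letterlemma}\label{leB}
Let $\om$ and $\vartheta$ be radial weights.
\begin{itemize}
\item[\rm(i)] $\om\in\DD$ if and only if $\om_x\lesssim\om_{2x}$ for $x\ge1$.
\item[\rm(ii)] If $\om\in\DD$ and there are $C,K>1$ with $\om_x\ge C\om_{Kx}$ for $x\ge1$, then $\om\in\DDD$.
\item[\rm(iii)] If $\om\in\DDD$ and $\nu(z)=(1-|z|)^\gamma$ with $\gamma>0$, then $\om\nu\in\DDD$ and $\widehat{\om\nu}\asymp\widehat\om\,\nu$.
\item[\rm(iv)] If $\om,\vartheta\in\DD$, then $\displaystyle\|B^\vartheta_z\|_{A^1_\om}\asymp1+\int_0^{|z|}\frac{\widehat\om(t)}{\widehat\vartheta(t)(1-t)}\,dt$ for $z\in\D$.
\end{itemize}
\end{letterlemma}

Both parts are tested on the unimodular symbols $f_k(z)=(z/|z|)^k$. For these, $\Lambda_{f_k}(z^j)$ equals $m(k)$ if $j=k$ and vanishes otherwise.

\begin{proof}[Proof of Theorem~\ref{th2}]
(a) The first assertion follows from $A^p_\om\subset X^p_\om$. If $\om\in\DD$, these spaces coincide with equivalent norms by \cite[Theorem~7]{PRAdv}, and the converse follows from Theorem~\ref{th1}.

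Assume now that every $f\in L^\infty$ induces a bounded operator $\hf:A^p_\om\to\overline{A^p_\om}$. The closed graph theorem gives $\|\hf\|\lesssim\|f\|_{L^\infty}$. Since
$$
P_\om(f_{j+n}\overline z^j)=\frac{m(j+n)}{m(2n)}z^n,
$$
we get $m(j+n)m(pn)^{1/p}\lesssim m(2n)m(pj)^{1/p}$ for all integers $j,n\ge0$. Take $j=\lceil n/(p-1)\rceil$, so that $j+n$ and $pj$ both equal $p'n+O(1)$. Using $m(x+1)\asymp m(x)$, we arrive at
$$
m(px)^{\frac1p}m(p'x)^{\frac1{p'}}\lesssim m(2x),\quad x\ge0.
$$
This is Dostani\'c's moment condition, and Li and Wang \cite[Section~2]{LW} showed that it forces $\om\in\DD$. We include a short form of their argument. Let $a=\max\{p,p'\}$ and fix $2<c<a$. Let $\Phi\ge0$ be the difference between $\phi$ and its tangent at $2x$. The condition says that $\Phi(px)/p+\Phi(p'x)/p'\le C$. By convexity,
$$
(a-c)x\big(\phi'(cx)-\phi'(2x)\big)\le\Phi(ax)\le aC.
$$
Apply this at the points $(c/2)^ix$, $i\ge0$, and sum. Since $\phi'(\infty)=0$, we obtain $-\phi'(2x)\lesssim1/x$. Hence $m(x)\lesssim m(2x)$, and $\om\in\DD$ by Lemma~\ref{leB}(i).

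(b) Put $m_\gamma(x)=\int_0^1r^x(1-r)^\gamma\,d\mu(r)$. Then
\begin{equation}\label{eq:V}
V_{\om,\nu}(f)(z)=(1-|z|)^\gamma\sum_{k=0}^\infty\frac{\overline{\Lambda_f(\zeta^k)}}{m_\gamma(2k)}z^k.
\end{equation}
If $f_0=V_{\om,\nu}(f)$ is bounded, integration over circles shows that $\Lambda_{f_0}=\Lambda_f$ on $\PP$. So Theorem~\ref{th1}(iii) holds.

Let $\om\in\DDD$ and $P_\om(f)=P_\om(f_0)$ with $f_0\in L^\infty$. Then $V_{\om,\nu}(f)=V_{\om,\nu}(f_0)$ by \eqref{eq:V}, and Lemma~\ref{leB}(iii)--(iv) gives
$$
|V_{\om,\nu}(f)(z)|\le\|f_0\|_{L^\infty}(1-|z|)^\gamma\|B^{\om\nu}_z\|_{A^1_\om}\lesssim\|f_0\|_{L^\infty}.
$$

Finally, assume that $V_{\om,\nu}$ maps $L^\infty$ into itself. It is then bounded, by the closed graph theorem. Evaluating \eqref{eq:V} for $f=f_k$ at $z=k/(k+1)$, we find
\begin{equation}\label{eq:last}
m(k)\lesssim k^\gamma m_\gamma(2k)\le\int_0^1\Big(k\log\frac1r\Big)^\gamma r^{2k}\,d\mu(r),\quad k\ge1.
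\end{equation}
Since $x^\gamma e^{-2x}\lesssim e^{-3x/2}$ for $x\ge0$, this implies $m(k)\lesssim m(3k/2)$. Iterating once and using Lemma~\ref{leB}(i), we get $\om\in\DD$.

Moreover, for each $\varepsilon>0$ there is $C_\varepsilon$ such that $x^\gamma e^{-2x}\le\varepsilon e^{-x}+C_\varepsilon(e^{-x}-e^{-2x})$ for $x\ge0$. For small $\varepsilon$, \eqref{eq:last} then yields $m(k)\lesssim m(k)-m(2k)$. That is, $m(k)\ge Cm(2k)$ for some $C>1$ and all $k\ge1$. For $x\ge1$ and $k=\lceil x\rceil$ we deduce
$$
2\om_x\ge m(k)\ge Cm(2k)\ge Cm(5x-1)=2C\om_{5x}.
$$
Thus $\om\in\DDD$ by Lemma~\ref{leB}(ii).
\end{proof}

\end{document}
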